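# Perturbative Scalar Scattering Simulation at Arbitrary Multiplicity with a Provable Quantum Advantage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a quantum algorithm that generates unweighted tree-level events, with coherent kinematics, at arbitrary multiplicity. The process is inelastic scalar Møller scattering in 3+1 dimensions, in which one outgoing particle is excited and emits $n$ identical scalars through a chain of heavy, narrow resonances. The circuit sums all $2\cdot n!$ Feynman diagrams, with relativistic propagators and continuum phase space. It succeeds with probability at least $1/4$, and its size is polynomial in $n$ and in $\log(1/\varepsilon)$, where $\varepsilon$ is the error in the event distribution. We also prove that no classical event generator achieves this scaling unless the polynomial hierarchy collapses to its second level.

## 1 Introduction

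Collider predictions rest on sums of Feynman diagrams whose number grows factorially with the number of particles. Quantum computers can hold diagrams and momenta in superposition, so it is natural to ask whether they can generate events faster than classical computers.

Circuits for colour factors and interfering amplitudes were built in Refs. [1–3], with kinematics largely supplied by classical precomputation. Quantum parton showers include interference in flavour [4] and in colour [5], within the shower approximation. Lattice algorithms simulate scalar scattering at a cost polynomial in $1/\varepsilon$ [6], and that problem is BQP-complete when space-time-dependent sources are allowed [7].

The closest work is that of Chawdhry and Pellen [8], who simulated tree-level scalar Møller scattering with coherent momenta on an ion-trap computer. Their circuit treats two diagrams on 28 phase-space points. It implements the propagator by a post-selected Schwinger integral and adds the diagrams by a post-selected swap. They leave generic phase-space generation open, and give no bound on the cost at high multiplicity or on the cost of classical simulation.

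In this work we extend their simulation to a family of $2\to n+2$ processes and supply both bounds. The main obstacle is the sum over permutations: on the states that arise here, post-selected swaps succeed with probability $1/n!$. We avoid this loss by keeping the Schwinger parameters as emission times. Different diagrams are then orthogonal, so they can be summed unitarily, and a Fourier transform to energies makes them interfere. Recoil spoils the time ordering, and we restore it by tagging the affected particles and later erasing the tags at constant cost. For comparison, Berends–Giele recursion [9] takes of order $n2^n$ operations to evaluate this amplitude at one point.

Several ingredients are known. Symmetrisation of sorted lists is developed in Refs. [10]. Frequency measurements are known to make photons emitted at different times interfere [11]. Our hardness argument follows the strategy of boson sampling [12]. Zhang [13] encoded a subset-sum condition in a propagator pole to study the exact evaluation of gluon and graviton amplitudes, and we use a similar device for sampling. We know of no earlier proof, under a standard complexity assumption, of a superpolynomial quantum advantage for tree-level event generation.

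Section 2 defines the process and its phase space. Section 3 encodes one diagram, and Sec. 4 sums the permuted diagrams. Section 5 gives the quantum cost and the classical hardness, and Sec. 6 concludes.

## 2 Momentum coordinates and phase-space generation

The theory of Ref. [8] contains a massless complex scalar $\phi$ and a massless real scalar $\chi$. We add a massless complex scalar $\xi$ and complex scalars $\Phi_0,\dots,\Phi_n$ with masses $m=M_0<M_1<\dots<M_n$:

$$
\mathcal L_{\rm int}=g\chi\phi^\dagger\phi+\Big(g'\chi\Phi_n^\dagger\phi+\sum_{j=1}^n g_j\Phi_j^\dagger\Phi_{j-1}\xi+{\rm h.c.}\Big). \tag{1}
$$

The process is

$$
\phi(p_1)+\phi(p_2)\to\phi(p_3)+\Phi_0(p)+\xi(k_1)+\dots+\xi(k_n).
$$

A tree diagram for it has $n+2$ vertices. Each external $\xi$ needs its own vertex, and the three external $\phi$ particles need the remaining two, which are joined by a $\chi$ line. The $\Phi$ line must then descend from $\Phi_n$ to $\Phi_0$ one step at a time. There are therefore $2\cdot n!$ diagrams, and the complete tree amplitude is

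$$
M\propto\Big(\frac1t+\frac1u\Big)\sum_{\pi\in S_n}\prod_{j=1}^n\frac1{D_j(k_\pi)},\qquad
D_j(k)=\frac{(p+k_1+\dots+k_j)^2-M_j^2+iM_j\Gamma_j}{2m}. \tag{2}
$$

Here $t=(p_3-p_1)^2$, $u=(p_3-p_2)^2$, and $k_\pi$ is the permuted list of momenta. The Breit–Wigner widths $\Gamma_j$ are inputs. For $n=0$ and $m=0$, the factor $1/t+1/u$ is the amplitude of Ref. [8].

As coordinates we take the momenta $k'_a=\omega_a(1,\hat k_a)$ in the rest frame of $\Phi_0$, together with $z=\cos\vartheta$ and $\varphi$, which give the direction of $p_3$ in the centre-of-mass frame. Put $Q'=(m,\vec0)+\sum_a k'_a$. Two-body kinematics at $s=(p_1+p_2)^2$ then fixes $p_3$ and $Q=p_1+p_2-p_3$, with $Q^2=Q'^2$. Let $\mathsf B_Q$ be the pure boost from rest to the velocity of $Q$. Applying $\mathsf B_Q\mathsf B_{Q'}^{-1}$ to $(m,\vec0)$ and to the $k'_a$ gives $p$ and the $k_a$. Every event obtained in this way is on shell and conserves momentum.

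To find the Jacobian, write $p=\mathsf L(m,\vec0)$ and $k_a=\mathsf Lk'_a$, with $\mathsf L$ a Lorentz transformation. Up to a constant, the invariant measure of these momenta is the Haar measure $d\mathsf L$ times $\prod_a d^3k'_a/\omega_a$. Substitute $\mathsf L=\mathsf B_Q\mathsf R\,\mathsf B_{Q'}^{-1}$, with $\mathsf R$ a rotation. Invariance of the Haar measure gives $d\mathsf L\propto d\mathsf R\,d^3Q/(Q^0Q^2)$, and $\mathsf R$ can be absorbed into the $k'_a$. Hence

$$
d\Phi\propto\frac{s-Q^2}{Q^2}\,dz\,d\varphi\prod_a\omega_a\,d\omega_a\,d\Omega_a,
\qquad
\frac1t+\frac1u=\frac{-4}{(s-Q^2)(1-z^2)}. \tag{3}
$$

Define the gaps and half-widths

$$
\Delta_j=\frac{M_j^2-M_{j-1}^2}{2m},\qquad \gamma_j=\frac{M_j\Gamma_j}{2m},
$$

and denote their largest and smallest values by subscripts $\pm$.

We impose two cuts. The first is $|z|\le z_0<1$. The second selects the resonant energy region. Given a window size $W$, merge the intervals $[\Delta_j-W,\Delta_j+W]$ into disjoint *bands*. Each band must contain as many of the energies $\omega_a$ as of the gaps $\Delta_j$. All energies then lie between $\omega_-=\Delta_--W$ and $\omega_+=\Delta_++W$.

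Throughout, we assume $n\ge1$ and

$$
\begin{gathered}
400n^3\gamma_+\le W\le\frac{\Delta_-}{40n^2},\qquad s\ge4m^2,\\
4n\omega_+^2\le mW,\qquad 100n^5(\omega_+^2-\omega_-^2)\le m\gamma_-.
\end{gathered}\tag{4}
$$

The first condition says that the resonances are narrow. The last two say that they are heavy, and both hold if $m\ge100n^5\omega_+^2/\gamma_-$. The spectrum is otherwise arbitrary.

Equations (2) and (3) give

$$
d\sigma\propto\frac{dz\,d\varphi}{(1-z^2)^2}\,|\psi|^2\prod_a d\omega_a\frac{d\Omega_a}{4\pi},
\qquad
\psi=\sqrt{\frac{w}{n!}}\sum_{\pi}\prod_{j=1}^n\frac{\sqrt{\gamma_j/\pi}}{D_j(k_\pi)}. \tag{5}
$$

The symmetric weight $w$ vanishes outside the energy cut, and inside it equals

$$
w=\frac{\prod_a\omega_a}{\prod_j(\Delta_j+2nW)}\cdot\frac{m^2(s-m^2)}{Q^2(s-Q^2)}.
$$

A band has length at most $2nW$, so the first factor lies between $1-4n^2W/\Delta_-\ge0.9$ and 1. Also $m^2\le Q^2\le(m+n\omega_+)^2$ and $n\omega_+/m\le1/160$, so the second lies between $0.98$ and 1. Inside the cut, therefore,

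$$
0.88\le w\le1. \tag{6}
$$

Each coordinate is stored in a binary register. We identify a basis state with the normalised indicator function of its grid cell, so that circuit states can be compared directly with $\psi$. An event is read out by measuring the cell and choosing a uniform point in it.

The Møller factor in Eq. (5) decouples from $\psi$. Its cumulative distribution is elementary, so the method of Ref. [14] prepares the $(z,\varphi)$ registers without post-selection. Each direction $\hat k_a$ starts in a uniform superposition of cells of equal solid angle. It remains to prepare $\psi$.

## 3 Time-ordered encoding of propagators

Write $E_j=\omega_1+\dots+\omega_j$ and $\nu_{ab}=1-\hat k_a\cdot\hat k_b$, so that $0\le\nu_{ab}\le2$. Each denominator splits exactly as $D_j=d_j+R_j$, where

$$
\begin{aligned}
d_j&=E_j-c_j+i\gamma_j, &
c_j&=\sum_{a\le j}\Delta_a-\frac1m\sum_{a<b\le j}\Delta_a\Delta_b\nu_{ab},\\
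R_j&=\sum_{a<b\le j}r_{ab}, &
r_{ab}&=\frac{\omega_a\omega_b-\Delta_a\Delta_b}{m}\,\nu_{ab}.
\end{aligned}\tag{7}
$$

We first encode $\prod_j1/d_j$ and then restore the $R_j$.

For a precision parameter $B$, to be fixed in Sec. 5, set

$$
\theta=2^{-B},\qquad \Lambda=2^{2B},\qquad T=2^{4B},\qquad h=\frac{2\pi}{T\theta}.
$$

We take $B$ large enough that $\gamma_+\theta\le1/2$, $\gamma_-\theta\Lambda\ge4$, $h\le W/16$, $\pi/\theta>\omega_+$ and $T>n(B+1)\Lambda$. Each particle has a time register with $T$ values. The quantum Fourier transform

$$
|\tau\rangle\mapsto T^{-1/2}\sum_\omega e^{i\theta\tau\omega}|\omega\rangle
$$

converts it to an energy register with spacing $h$ and range $[-\pi/\theta,\pi/\theta)$.

Prepare the $j$-th time register in the state proportional to

$$
\sum_{\lambda_j=1}^{\Lambda}e^{-\gamma_j\theta\lambda_j}e^{-i\theta\lambda_jc_j}|\lambda_j\rangle.
$$

The damping factor gives a product state in the bits of $\lambda_j-1$, and the phase is computed from the direction registers. No post-selection is needed. Reversible additions then replace the $\lambda_j$ by

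$$
\tau_a=\lambda_a+\dots+\lambda_n,\qquad \tau_1>\tau_2>\dots>\tau_n. \tag{8}
$$

Call the resulting normalised state $|A_0\rangle$. Since $\sum_a\tau_a\omega_a=\sum_j\lambda_jE_j$, its wavefunction in the energy basis is $\prod_jN_jG_j$, with

$$
G_j=\theta\sum_{\lambda=1}^\Lambda e^{i\theta\lambda d_j},\qquad
N_j=\Big(2\pi\theta\sum_{\lambda=1}^\Lambda e^{-2\gamma_j\theta\lambda}\Big)^{-1/2}.
$$

The first sum discretises the Schwinger integral used in Ref. [8]. Comparison with that integral gives

$$
|G_j|\le\frac1{\gamma_j},\qquad
\Big|G_j-\frac i{d_j}\Big|\le\frac{\theta|d_j|+e^{-\gamma_j\theta\Lambda}}{\gamma_j}. \tag{9}
$$

We will need a bound on the energy tails of $|A_0\rangle$. Let $x_j$ be the distance from $E_j-c_j$ to the nearest multiple of $2\pi/\theta$. For fixed directions, summing the geometric series bounds the probability of any one value of $E_j$ modulo $2\pi/\theta$ by

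$$
\frac{\coth(\gamma_j\theta\Lambda/2)\,\sinh(\gamma_j\theta)}{2T\sin^2(\theta x_j/2)}\le\frac{h\gamma_j}{x_j^2}.
$$

Summing over the grid gives $\Pr(x_j>W/4)\le10\gamma_j/W$. By Eq. (4),

$$
|c_j-c_{j-1}-\Delta_j|\le2n\omega_+^2/m\le W/2.
$$

Thus $x_j,x_{j-1}\le W/4$ implies $|\omega_j-\Delta_j|\le W$, where $c_0=x_0=0$. It follows that

$$
\Pr\big(|\omega_j-\Delta_j|>W\big)\le20\gamma_+/W. \tag{10}
$$

To restore the recoil terms $R_j$, we multiply by $\sum_{\ell=0}^B(iG_jR_j)^\ell$, which approximates $d_j/D_j$. We set $r_{ab}=0$ unless both energies lie in $[\omega_-,\omega_+]$. This changes nothing inside the cut and ensures $|r_{ab}|\le2(\omega_+^2-\omega_-^2)/m$.

Multiplication by $r_{ab}$ can move particles $a$ and $b$ out of time order, so we record which particles it has acted on. Give each particle a *tag* register with states $|0\rangle,\dots,|n\rangle$, initially in $|0\rangle$. On the tag of particle $a$, define

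$$
\mu_a=|a\rangle\big(n\langle0|+\langle a|\big),\qquad\|\mu_a\|^2=n^2+1.
$$

The tagged diagram is

$$
|A\rangle=\prod_{j=1}^n\Big(\sum_{\ell=0}^BY_j^\ell\Big)|A_0\rangle|0\cdots0\rangle,
\qquad
Y_j=iG_j\sum_{a<b\le j}r_{ab}\,\mu_a\mu_b. \tag{11}
$$

The norms of the terms in $Y_j$ add up to at most

$$
\binom n2\frac{2(\omega_+^2-\omega_-^2)(n^2+1)}{m\gamma_-}
\le\frac{n^4(\omega_+^2-\omega_-^2)}{m\gamma_-}\le\eta\equiv\frac1{100n}.
$$

The factors $G_j$ and $r_{ab}$ are computable diagonal operators in the energy basis, so arithmetic and an ancilla rotation block-encode them. Each $\mu_a$ is a known rank-one operator. The standard rules for products and linear combinations of block-encodings [15] therefore encode $Y_j/\eta$. Combining its powers with weights $\eta^\ell$ prepares $|A\rangle/\alpha$ on the branch where all ancillas vanish, where

$$
\alpha=\Big(\sum_{\ell=0}^B\eta^\ell\Big)^n\le\frac{100}{99},
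\qquad
\big\||A\rangle-|A_0\rangle|0\cdots0\rangle\big\|\le\alpha-1\le\frac1{99}. \tag{12}
$$

Call a time-basis state *sortable* if the tag of each particle $a$ is $0$ or $a$, and the times of the untagged particles strictly decrease with their labels.

The state $|A\rangle$ is a superposition of sortable states. To see this, note that all the operators in Eq. (11) commute, so in each monomial we may apply the $G_j$ first. In the time basis, $G_j$ is a sum of shifts that add the same $\lambda\in\{1,\dots,\Lambda\}$ to $\tau_1,\dots,\tau_j$. These shifts preserve the ordering (8), and no register overflows because $T>n(B+1)\Lambda$. The remaining factors $r_{ab}\mu_a\mu_b$ change only the times of particles that they tag.

Finally, the tags can be erased with

$$
\langle e|=\langle0|+\frac1n\sum_{a=1}^n\langle a|,\qquad \langle e|e\rangle=1+\frac1n.
$$

On the span of $|0\rangle$ and $|a\rangle$ we have $\langle e|\mu_a=\langle e|$. The wavefunction of $\langle e|^{\otimes n}|A\rangle$ is therefore

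$$
\prod_{j=1}^nN_jG_j\sum_{\ell=0}^B(iG_jR_j)^\ell, \tag{13}
$$

which is the discretised diagram with its full recoil. We postpone this erasure until the diagrams have been summed.

## 4 Summing permuted Feynman diagrams and their interferences

Let $U_\pi$ permute the particles, each carrying its time, direction and tag, and define

$$
\mathcal S=\frac1{\sqrt{n!}}\sum_\pi U_\pi.
$$

The direct extension of the swap method of Refs. [1, 8] prepares a uniform superposition of permutations, applies $U_\pi$, and post-selects the control register on that superposition. This implements $\mathcal S/\sqrt{n!}$. The states $U_\pi|A_0\rangle$ are orthogonal, so the success probability is exactly $1/n!$.

On sortable states we can instead uncompute the control register. Prepare the uniform superposition of permutations in the Fisher–Yates encoding, as a product of uniform superpositions over $1,2,\dots,n$ values, and apply $U_\pi$ by controlled swaps. The permuted registers now determine $\pi$. A tagged particle displays its original label, and the untagged particles take the remaining labels in order of decreasing time. Computing $\pi$ reversibly in this way resets the control register to zero.

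This polynomial-size circuit implements $\mathcal S$ on the span of the sortable states, with no post-selection. In particular, $\mathcal S$ is an isometry on that span.

We apply it to $|A\rangle$, project each tag onto the normalised vector $|e\rangle$, Fourier transform to energies, and block-encode $\sqrt w$. On success, the state is proportional to

$$
|V\rangle=\sqrt w\,\langle e|^{\otimes n}\mathcal S|A\rangle=\sqrt w\,\mathcal S\,\langle e|^{\otimes n}|A\rangle. \tag{14}
$$

By Eq. (13), this is the discretisation of $i^n\psi$, including every interference term. The total success probability is

$$
P_{\rm succ}=\frac{\|V\|^2}{\alpha^2(1+1/n)^n}. \tag{15}
$$

To bound $\|V\|$, we first show that $\mathcal S|A_0\rangle$ usually passes the energy cut. Equation (10) alone does not imply this, because the permuted diagrams interfere in the energy basis.

Suppose that an operator $f$ acts only on particle $a$. In $f|A_0\rangle$ the other $n-1$ particles remain time-ordered. We can write $\mathcal S$ as $n^{-1/2}$ times a sum of $n$ operators. Each moves particle $a$ to a given position and applies the normalised symmetriser to the others, and so each preserves the norm of $f|A_0\rangle$. Hence

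$$
\|\mathcal Sf|A_0\rangle\|\le\sqrt n\,\|f|A_0\rangle\|. \tag{16}
$$

For each band $I$, let $f_{I,a}=\mathbf 1_I(\omega_a)-\mathbf 1_I(\Delta_a)$ and $F_I=\sum_af_{I,a}$. The operator $F_I$ is integer-valued and commutes with $\mathcal S$. An event fails the cut precisely when some $F_I$ is non-zero. Moreover, $\sum_If_{I,a}^2$ is at most 2 and vanishes when $|\omega_a-\Delta_a|\le W$. Equations (10) and (16), with the Cauchy–Schwarz inequality, give

$$
\Pr(\text{fail})\le\sum_I\|\mathcal SF_I|A_0\rangle\|^2
\le n^2\sum_{I,a}\|f_{I,a}|A_0\rangle\|^2
\le\frac{40n^3\gamma_+}{W}\le\frac1{10}. \tag{17}
$$

The difference $|A\rangle-|A_0\rangle|0\cdots0\rangle$ lies in the span of the sortable states, where $\mathcal S$ is an isometry. By Eq. (12), its contribution to $\langle e|^{\otimes n}\mathcal S|A\rangle$ has norm at most $(1+1/n)^{n/2}/99<0.017$. Combining this with Eqs. (6), (15) and (17) gives

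$$
0.874\le\sqrt{0.88}\,\big(\sqrt{0.9}-0.017\big)\le\|V\|\le1.017,
\qquad P_{\rm succ}>0.27. \tag{18}
$$

## 5 Results on quantum cost and classical hardness

We take the parameters $m,\Delta_j,\gamma_j,W,s,z_0$ to be rational numbers of at most $L$ bits that satisfy Eq. (4). In particular, $n\le2^{O(L)}$.

**Result 1.** *For every $0<\varepsilon<1$ there is a circuit of $\mathrm{poly}(n,L,\log(1/\varepsilon))$ one- and two-qubit gates, constructible in polynomial time, that heralds success with probability at least $1/4$. On success, its state is within $\varepsilon$ in norm of the normalised wavefunction $\psi/(1-z^2)$, up to a phase. Measuring it gives an unweighted event whose distribution is within total variation distance $\varepsilon$ of $d\sigma/\sigma$.*

Only the discretisation error and the gate count remain to be bounded. Use $O(B)$ bits for each angular register, so that its cells have diameter $O(2^{-B})$.

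Since $|D_j|\ge\gamma_j$, each factor $\sqrt{\gamma_j/\pi}/D_j$ and its first derivatives are bounded by $2^{O(L)}$ for energies in $[\omega_-,\omega_+]$. We also have

$$
N_j=\sqrt{\gamma_j/\pi}\,\big[1+O(\gamma_j\theta+e^{-2\gamma_j\theta\Lambda})\big],
\qquad |G_jR_j|,\ |R_j/d_j|\le\eta.
$$

Together with Eq. (9), these bounds show that the $j$-th factor of Eq. (13) differs from $i\sqrt{\gamma_j/\pi}/D_j$ by at most $2^{O(L)-B}$.

There are $n!$ terms with $n$ factors each, and $w$ has derivatives bounded by $2^{O(nL)}$ inside the cut. Thus $V$ and $i^n\psi$ differ pointwise by at most $2^{O(nL)-B}$, except in cells that meet the boundary of the cut. Those cells have total volume $2^{O(nL)}h$. Both functions, and the volume of their support, are bounded by $2^{O(nL)}$. Therefore

$$
\|V-i^n\psi\|\le2^{O(nL)-B}. \tag{19}
$$

The Møller factor has discretisation error $2^{O(L)-B}$. In view of Eq. (18), it suffices to take $B=O(nL+\log(1/\varepsilon))$.

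The circuit uses $nB$ block-encodings of the $Y_j$, one symmetrisation, and polynomially many Fourier transforms and arithmetic operations. Each can be implemented to error $\varepsilon/\mathrm{poly}(n,B)$ with $\mathrm{poly}(n,B)$ gates. This proves Result 1. Letting $B\to\infty$ in Eqs. (18) and (19) also gives

$$
0.87\le\|\psi\|\le1.02. \tag{20}
$$

The interference retained by the circuit can be large. Take equal gaps $\Delta$, widths $\gamma_j=j\gamma$ and $m\to\infty$, and write $\delta_a=\omega_a-\Delta$. The eikonal identity gives the classic oscillator result [16]

$$
\sum_\pi\prod_j\frac1{D_j(k_\pi)}=\prod_a\frac1{\delta_a+i\gamma},
$$

so about half of the particles have $|\delta_a|\le\gamma$. Without interference, the $j$-th line would have half-width $(2j-1)\gamma$, and on average only $O(\log n)$ particles would lie in that range. The total variation distance between the two predictions thus tends to 1 as $n$ grows. This example is solvable, but the general case is hard.

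**Result 2.** *Suppose that a classical randomised algorithm generates events within total variation distance $\varepsilon$ of $d\sigma/\sigma$ in time $\mathrm{poly}(n,L,\log(1/\varepsilon))$. Then $\mathsf{PH}=\mathsf{AM}$, so the polynomial hierarchy collapses to its second level. It is enough that the algorithm works for one explicit parameter set at each even $n$.*

We use two known facts. First, deciding whether a Boolean circuit is *unbalanced*, meaning that its numbers $Z_1$ and $Z_0$ of accepted and rejected inputs differ, is complete for $\mathsf{coC_=P}$. Second, $\mathsf{coC_=P}\subseteq\mathsf{SBP}$ implies $\mathsf{PH}=\mathsf{AM}$ [17]. A problem is in $\mathsf{SBP}$ if a polynomial-time randomised algorithm accepts yes-instances with probability at least $2q$ and no-instances with probability at most $q$, for an efficiently computable threshold $q\ge2^{-\mathrm{poly}}$.

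Take a circuit of NAND gates. Introduce a binary variable for each wire and a slack variable for each gate. A gate with inputs $y_1,y_2$, output $y_3$ and slack $y_4$ is described by

$$
y_1+y_2+2y_3+y_4=3.
$$

For each $y_1,y_2$ this equation has exactly one solution, and in it $y_3=\mathrm{NAND}(y_1,y_2)$. Solutions of the whole system thus correspond one-to-one to inputs of the circuit.

Let there be $n/2$ variables, with $n\ge6$. Assign one particle to each pair consisting of a variable and a value, with particle 1 representing output value 1. Following the usual subset-sum encoding, give particle $a$ a decimal integer $v_a<10^n$ with one digit per variable and one per gate. It has a 1 in the digit of its own variable. Each gate digit holds its value times the coefficient of its variable in that gate's equation.

Let $v_*$ have 1 in every variable digit and 3 in every gate digit. No column sums to more than 5, so there are no carries. The subsets with total $v_*$ are therefore exactly the solutions, and each has $n/2$ elements.

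Choose the parameters

$$
\begin{gathered}
\gamma_{n/2}=10^{-n},\qquad \gamma_j=\bar\gamma\equiv10^{5n}\quad(j\ne n/2),\\
W=400n^3\bar\gamma,\qquad \Delta_j=\Delta=40n^2W,\qquad m=100n^5\omega_+^2/\gamma_-,
\end{gathered}\tag{21}
$$

with $s=4m^2$ and $z_0=1/2$. They satisfy Eq. (4), depend only on $n$, and have $L=O(n)$.

Consider the event in which all $\hat k_a$ point along the polar axis and

$$
\delta_a=\omega_a-\Delta=2\cdot10^n\Big(v_a-\frac{2v_*}n\Big)+2\cdot\mathbf 1_{\{a=1\}}-\frac2n.
$$

Since $|\delta_a|\le3\cdot10^{2n}<W$, it lies inside the cut. All $\nu_{ab}$ vanish, so $D_j=\sum_{a\le j}\delta_a+i\gamma_j$ exactly.

The sum of $\delta_a$ over a subset of $n/2$ particles is $+1$ for an accepting solution and $-1$ for a rejecting solution. For any other subset of that size its modulus is at least $10^n$. The middle propagator $1/D_{n/2}$ is accordingly within $10^{-n}$ of $+1$, $-1$ or $0$, and has modulus at most 1. For the other propagators,

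$$
\Big|\prod_{j\ne n/2}\frac{i\bar\gamma}{D_j}-1\Big|\le3n^2\,10^{-3n}\le10^{-n}.
$$

Each subset of size $n/2$ is the first half of $[(n/2)!]^2$ permutations, and there are at most $2^n$ such subsets. Hence

$$
\sum_\pi\prod_j\frac1{D_j(k_\pi)}=\frac{[(n/2)!]^2}{(i\bar\gamma)^{n-1}}\,\big(Z_1-Z_0+\zeta\big),
\qquad|\zeta|\le2\cdot5^{-n}<\frac1{100}. \tag{22}
$$

By the derivative bounds above, Eq. (22) holds with $|\zeta|\le1/50$ throughout a neighbourhood $\mathcal B$ of this event. We can take $\mathcal B$ to be a product of energy intervals and polar caps of size $2^{-\mathrm{poly}(n)}$. Define the known quantity

$$
F=\frac{\mathrm{vol}(\mathcal B)}{n!}\,\frac{[(n/2)!]^4}{\bar\gamma^{\,2n-2}}\prod_j\frac{\gamma_j}\pi\ \ge\ 2^{-\mathrm{poly}(n)}.
$$

Equations (5), (6) and (20) show that an event falls in $\mathcal B$ with probability at most $F/1000$ if the circuit is balanced, and at least $F/2$ otherwise.

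Run the supposed classical generator with $\varepsilon\le F/1000$, which takes polynomial time, and accept if its event lies in $\mathcal B$. The acceptance probability is at most $F/500$ for a balanced circuit and at least $F/3$ for an unbalanced one. Thus $\mathsf{coC_=P}\subseteq\mathsf{SBP}$, which proves Result 2.

The model in Eq. (21) has a single species of emitted particle and one exponentially narrow resonance. That hierarchy is unnecessary if $\xi$ has $n$ degenerate flavours, with couplings $g_{jf}$. Result 1 still holds: we give particle $j$ a flavour register in the state proportional to $\sum_fg_{jf}|f\rangle$, and carry it through the swaps.

For hardness, set every $\gamma_j=1$, and choose $W$, $\Delta$ and $m$ as in Eq. (21) with $\bar\gamma=1$. All ratios of scales are now polynomial in $n$. Consider the collinear event with every $\omega_a=\Delta$ and with flavours $1,\dots,n$. There all $D_j=i$, so the sum of diagrams is proportional to the permanent of $g$.

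From any Boolean circuit, Grier and Schaeffer [18] construct in polynomial time a real orthogonal matrix whose permanent is $Z_1-Z_0$ times a known constant of modulus at least $2^{-\mathrm{poly}}$. Take $g$ to be this matrix, rounded to polynomially many bits. The same argument with a small neighbourhood $\mathcal B$ shows that a classical generator for these models also implies $\mathsf{PH}=\mathsf{AM}$.

## 6 Conclusion

We have extended the coherent simulation of scalar Møller scattering from two diagrams to $2\cdot n!$ diagrams on continuum phase space. The success probability is independent of the multiplicity, and the circuit size is polynomial in the multiplicity and in the number of digits of precision. Unless the polynomial hierarchy collapses, no classical event generator has the same scaling.

The results have three limitations. They concern heavy, narrow resonances with the cuts of Sec. 2, and the powers of $n$ in Eq. (4) have not been optimised. The classical hardness is a worst-case statement at exponentially small error, so it does not exclude efficient classical sampling at constant error. The circuits are intended for error-corrected machines, and we have not run them.

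Natural next steps are to treat relativistic recoil velocities, to include spin and colour, and to establish hardness at constant error.
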